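# Cobordism maps and the Atiyah–Floer isomorphism for all admissible bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over $\mathbb Z/2$, the Atiyah–Floer isomorphism of Daemi, Fukaya and Lipyanskiy carries the instanton map of every connected cobordism with nonempty admissible boundary to a map defined by holomorphic triangles. The bundle is arbitrary, either end may be disconnected or empty, and no relation is assumed between the splitting surfaces at the two ends. This was previously known, by a theorem of Wuebben, for framed instanton homology with bundles trivial on the ends. We also obtain a holomorphic formula for degree-zero Donaldson invariants modulo two.

## 1. Introduction

Coefficients are in $\mathbb F=\mathbb Z/2$. Manifolds are oriented and carry an $SO(3)$-bundle, and identifications of manifolds include identifications of bundles. A closed surface is *odd* if each component has positive genus and $w_2\neq0$. A closed 3-manifold $Y$ is *admissible* if each component contains an odd surface. We write $I(Y)$ for instanton homology, defined with the determinant-one gauge group, and $I(W)$ for the map of a cobordism.

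A splitting $Y=A\cup_\Sigma-B$ along an odd surface into simple pieces, such as compression bodies, gives Lagrangians $L_A,L_B$ in the moduli space $M(\Sigma)$ of flat connections. The splitting is *cyclic* if every piece has two boundary components. Precise definitions are in §2.

### Previous results

- Dostoglou and Salamon [DS] proved the Atiyah–Floer conjecture for mapping tori. Salamon [Sal] compared the product structures in that case.
- Daemi, Fukaya and Lipyanskiy [DFL1, DFL2] proved the conjecture over $\mathbb Z$ for admissible bundles, using splittings with two pieces and embedded Lagrangians. Their isomorphism counts solutions of Lipyanskiy's mixed equation. They do not treat general cobordism maps.
- Wehrheim and Woodward [WW1] constructed the symplectic theory in dimensions $2+1$ and raised the question of extending it to 4-manifolds. Cazassus [Caz] and Horton [Hor] defined cobordism maps in other symplectic models, without comparing them with gauge theory.
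- The best previous naturality theorem is Wuebben's [W]. It holds over $\mathbb F$ for $Y_i=M_i\#T^3$, with $M_i$ connected and the bundle trivial on $M_i$, and for cobordisms that are products on the $T^3$ summand. Nontrivial bundles on $M_i$, disconnected or empty ends, and closed pairings are explicitly left untreated. Integral versions in the same framed setting are announced in [W].

### New results

To a splitting $p=(A,B)$ we attach the Floer homology $\widetilde{HF}(p)$ of $(L_A,L_B)$ on a natural finite cover of the path space. The mixed equation gives an isomorphism $N_p\colon I(Y)\to\widetilde{HF}(p)$. For a cyclic splitting of a connected manifold the cover is twofold, and $\widetilde{HF}(p)$ is the $\mathbb Z/8$-graded version of the usual $\mathbb Z/4$-graded group.

In §6 we define elementary cobordisms, called *moves*. Each has a symplectic map, which counts holomorphic triangles with fundamental classes inserted. A factorization $\sigma$ of a cobordism into moves gives a composite map $S_\sigma$, whose definition involves no instantons.

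**Theorem 1.** *Let $W$ be a connected cobordism from $Y_0$ to $Y_1$, with any $SO(3)$-bundle for which $\partial W$ is nonempty and admissible. Either $Y_i$ may be disconnected or empty. Let $p_0,p_1$ be any cyclic splittings of $Y_0,Y_1$. Then $W$ has a factorization $\sigma$ from $p_0$ to $p_1$, and every such factorization satisfies*
$$N_{p_1}\circ I(W)=S_\sigma\circ N_{p_0}.$$

**Corollary 2.** *The map $S_\sigma$ depends only on $W,p_0,p_1$. The groups $\widetilde{HF}(p)$ of all cyclic splittings of a connected $Y$ form a transitive system. This defines a functor on connected admissible 3-manifolds and all connected cobordisms, and $N$ is a natural isomorphism from $I$ to this functor.*

**Corollary 3.** *Suppose $Y_0,Y_1$ are connected, and some class in $H^1(W;\mathbb F)$ restricts on each $Y_i$ to the dual of a component of the splitting surface. Then Theorem 1 descends to the $\mathbb Z/4$-graded instanton groups and the ordinary Lagrangian Floer groups. In particular, the natural isomorphism of [W] extends to framed instanton homology with arbitrary bundles on the $M_i$.*

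**Corollary 4.** *Let $X$ be a closed simply connected 4-manifold with $b^+>1$, carrying a bundle with $w_2\ne0$. Its degree-zero Donaldson invariant modulo two is given by a composite of holomorphic triangle maps.*

We use the analytic theorems of the preprint [W], stated in §3.2, and do not reprove them. We use neither its main theorem nor its torus excision theorem. We make no claim over $\mathbb Z$.

The degeneration of a mixed triangle (§4) and the use of top-degree generators (§5) follow [W]. Describing handle maps by triangles goes back to [OS]. The product of §6 is modelled on the quilted constructions of [WW2, LL]. Three ingredients are new:

1. We collapse disconnected 3-manifolds. This removes the need for excision along a torus.
2. We lift all counts to the determinant-one theory, so that no cohomology class has to extend over $W$.
3. We factor an arbitrary cobordism by carrying the odd surfaces of all its ends through it simultaneously.

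We use the usual composition law [Don; KM, §5]. Disjoint unions give tensor products, and $I(W'\circ W)=I(W')I(W)$ whenever each component of the gluing locus separates the component of the union containing it.

## 2. Pieces and splittings

A bundle automorphism is *even* if it lifts to a determinant-one gauge transformation. The obstruction is its *class* in $H^1(\,\cdot\,;\mathbb F)$. Write $\mathrm{Flat}(X)$ for flat connections modulo even automorphisms.

For odd $\Sigma$, the space $M(\Sigma)=\mathrm{Flat}(\Sigma)$ is a closed, simply connected, monotone symplectic manifold, with $c_1$ even on spheres. A flat connection on $\Sigma$ has $H^0(\Sigma;\mathrm{ad})=H^2(\Sigma;\mathrm{ad})=0$ and no nontrivial even automorphism. The group of even automorphisms is connected for a surface, and for a 3-manifold without closed components.

**Definition.** A *piece* is a connected 3-manifold $V$ obtained by attaching 1-handles to $R\times[0,1]$, where $R=R_1\sqcup\dots\sqcup R_m$ is odd and $m\geq1$, subject to two conditions:

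- $\partial V$ is odd and has exactly $m+1$ components;
- if $m>1$, every $R_j$ has genus at least two.

A *block* is a disjoint union of pieces.

A compression body with odd boundary is a piece if its negative boundary is connected or has no torus component.

**Lemma 2.1.** *Let $A$ be a block. Every flat connection on $A$ has $H^0(A;\mathrm{ad})=H^2(A;\mathrm{ad})=0$. Restriction to $\partial A$ is injective on $H^1(\,\cdot\,;\mathbb F)$. It embeds $\mathrm{Flat}(A)$ as a compact, connected, simply connected Lagrangian $L_A\subset M(\partial A)$.*

*Proof.* It suffices to treat a piece $V$. It is homotopy equivalent to a wedge of the $R_j$ and some number $r$ of circles, which gives the vanishing. Moreover
$$\mathrm{Flat}(V)=\Big(\prod_j\widehat M(R_j)\times SU(2)^r\Big)\Big/SO(3),\tag{1}$$
where $\widehat M(R_j)\to M(R_j)$ is the base-point $SO(3)$-bundle.

If $m=1$, this is an $SU(2)^r$-bundle over $M(R_1)$, so it is simply connected. In genus at least two, the map $\pi_2M(R_j)\to\pi_1(\mathcal G/\pm1)$ is onto, where $\mathcal G$ is the determinant-one gauge group [DFL1, §2.2]. Evaluation $\pi_1(\mathcal G/\pm1)\to\pi_1SO(3)$ is onto because $\mathcal G$ is connected. Hence $\widehat M(R_j)$ is simply connected, and so is (1) when $m>1$.

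Cutting $V$ along $R\times\{\frac12\}$ gives one compression body for each component of $\partial V$. Their incidence graph is connected, with $m+1$ vertices and $m$ edges, so it is a tree. The positive boundary of a compression body is $\pi_1$-surjective. Restriction to it is therefore injective on $\mathrm{Flat}$, on $H^1(\,\cdot\,;\mathrm{ad})$ and on $H^1(\,\cdot\,;\mathbb F)$.

All three injectivity statements survive gluing along a tree of odd surfaces. Indeed $H^0(R_j;\mathrm{ad})=0$, and central signs can be matched along a tree. The image is Lagrangian by Stokes' theorem and Poincaré duality. ∎

In particular $L_A$ is monotone, and all discs have Maslov index in $4\mathbb Z$.

For each piece choose a finite-dimensional space of interior holonomy perturbations whose differentials span $T^*L_V$ [W, §3.2]. These are the *primary* perturbations. Small ones move $L_V$ by a Hamiltonian isotopy. Generic ones make pairs transverse, and make triple intersections empty when $\dim M(\Sigma)>0$. When a primary perturbation is present, "flat" means perturbed flat.

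A *splitting* of a closed $Y$ is a pair of blocks $(A,B)$ with common boundary $\Sigma$ and $Y=A\cup_\Sigma-B$. The components of $\Sigma$ are its *sheets*. Every admissible $Y$ has a cyclic splitting. To construct one, cut each component along a connected odd surface, which is necessarily nonseparating, and take a Heegaard splitting between its two sides.

Put
$$\phi=\ker\big(H^1(Y;\mathbb F)\to H^1(\Sigma;\mathbb F)\big).$$
By Lemma 2.1 these classes vanish on $A$ and $B$. By Mayer–Vietoris, $\phi$ is $H^1$ of the dual graph of the splitting, and is spanned by the duals of the sheets.

**Lemma 2.2.** *The group $\phi$ acts freely on $\mathrm{Flat}(Y)$ with quotient $L_A\cap L_B$, and $H^1(Y;\mathrm{ad})=TL_A\cap TL_B$.*

*Proof.* Even automorphisms of $\Sigma$ extend over $A$, so every intersection point comes from a flat connection on $Y$. Two such connections differ by unique even automorphisms over $A$ and over $B$. These agree on $\Sigma$, so they form a unique automorphism with class in $\phi$. The last assertion follows from Mayer–Vietoris. ∎

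## 3. The mixed equation

### 3.1. Domains and the index

Let $A_0,\dots,A_n$ be blocks with common boundary $\Sigma$, where $n\le2$. Let $\Delta$ be a disc with $n+1$ boundary punctures $v_{ij}$ and edges $e_i$. The *total space*
$$X=(\Delta\times\Sigma)\cup\bigcup_i(e_i\times A_i)$$
has ends $Y_{ij}=A_i\cup-A_j$. Its *fibres* are the sets $\{z\}\times\Sigma$ and $\{z\}\times A_i$. Let $\Phi\subset H^1(X;\mathbb F)$ consist of the classes vanishing on all fibres.

A *domain* is a division of $\Delta$, by disjoint arcs called *seams*, into regions $\Delta_G$ and $\Delta_S$. A *configuration* $(a,u)$ consists of a connection $a$ on the part of $X$ over $\Delta_G$, and a map $u\colon\Delta_S\to M(\Sigma)$ sending $e_i$ to $L_{A_i}$. Along a seam, $a$ is flat on the surface fibres and represents $u$.

An endpoint of a seam on $e_i$ is a *mixed end*. There the configuration converges to an unconstrained point of $L_{A_i}$. At $v_{ij}$ it converges to a *label* in $L_{A_i}\cap L_{A_j}$. Configurations are taken modulo automorphisms that are even on the fibres.

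The *mixed equation* requires $a$ to be a perturbed instanton and $u$ to be holomorphic. The *mixed strip* has $n=1$ and one seam, separating a gauge input from a symplectic output. The *mixed triangle* has $n=2$ and one seam, separating the gauge inputs $v_{01},v_{12}$ from the symplectic output $v_{02}$.

We use the data of [W]. Metrics are conformally products near seams. Besides the primary perturbations, there are $\Phi$-invariant *secondary data*:

- an almost complex structure $J$, equal to the Hodge structure $J_*$ near the boundary of $\Delta_S$;
- end perturbations $f$, which vanish near the critical points and regularize gauge trajectories;
- a compactly supported holonomy perturbation $\eta$.

For a disconnected $Y_{ij}$, we take product data on its end and on its mixed strip.

Let $\kappa$ be the topological energy [W, §3.6]. It is the sum of a Chern–Weil integral and a symplectic area, and is invariant under homotopies with fixed labels. A positive generator of $\pi_2$ of a factor of $M(\Sigma)$ has $\kappa=\frac12$ and $c_1=2$. The analytic energy of a solution is $8\pi^2\kappa$, up to an error that tends uniformly to zero with $f$ and $\eta$.

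**Lemma 3.1.** *Two configurations with the same labels satisfy*
$$\kappa'-\kappa\in\tfrac12\mathbb Z,\qquad \operatorname{ind}'-\operatorname{ind}=8(\kappa'-\kappa).$$
*This also holds on the cylinder modelling a mixed end, and for connections on any 4-manifold with nondegenerate irreducible limits.*

*Proof.* The target and the Lagrangians are connected and simply connected, and $\Delta_S$ is a union of discs. Hence $u'$ is homotopic to $u$ with spheres inserted at interior points. The homotopy extends to the connection: lift its values on the seams and at the mixed ends to flat connections, and extend by cutoffs. Inserting a generating sphere changes $\kappa$ by $\frac12$ and the index by $4$. So we may assume $u'=u$.

Along the seams, $a'$ and $a$ now differ by a unique family of even automorphisms. By uniqueness, this family is compatible with the automorphisms relating their limits at the mixed ends. After a further homotopy we therefore have $a'=g^*a$ near the seams and ends, that is, outside a compact codimension-zero submanifold $X_c$ of the gauge region.

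Double $X_c$. Glue the bundles by the identity to obtain a bundle $E$ carrying $a\cup a$, and by $g$ to obtain a bundle $E'$ carrying $a'\cup a$. We have $p_1(E)=0$ by symmetry. The Chern–Weil formula, excision and the index theorem give
$$\kappa'-\kappa=-\tfrac14p_1(E'),\qquad \operatorname{ind}'-\operatorname{ind}=-2p_1(E').$$

Finally, $w_2(E')=w_2(E)+\delta c$, where $c$ is the class of $g$ and $\delta$ is the Mayer–Vietoris coboundary. Since $(\delta c)^2=0$, we get $p_1(E')\equiv w_2(E')^2=w_2(E)^2\equiv0 \pmod 2$. ∎

For strips from $x$ to $y$, the quantity $\operatorname{ind}-8\kappa$ is additive. It therefore equals $\mathfrak c(y)-\mathfrak c(x)$ for a function $\mathfrak c$ on generators. The constant solutions on the mixed strip have index and energy zero. Gluing strips to them gives the same formula on the mixed strip.

### 3.2. Analytic inputs

We quote the following results for 3-manifolds satisfying [W, Definition 3.2]. That definition requires odd boundary, $H^0=H^2=0$ at all flat connections, and an embedded Lagrangian. The Lagrangian is also assumed compact and connected. Blocks qualify by Lemma 2.1. The index hypotheses (H1) and (X5) of [W] are exactly Lemma 3.1.

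**Regularity** [W, Theorem 5.6]. Arbitrarily small invariant changes of the secondary data make the moduli spaces of index at most one regular.

**The mixed strip** [W, Theorem 3.8, Remark 3.9, Lemma 9.7]. For small generic secondary data, the index-zero spaces are finite and the index-one spaces compactify by broken trajectories. Each generator has one index-zero solution from itself to itself, a deformation of the constant solution. Every other index-zero solution strictly lowers $\mathfrak c$. Changing $f$, $\eta$ or the shape of the domain gives chain homotopies, defined by parametrized moduli spaces.

**Gluing and families** [W, Theorems 5.1 and 5.4]. Join regular domains in a tree, along strip ends or connected gauge ends, with $\eta$ supported away from the necks. For long necks there are no solutions of negative index. The index-zero solutions are regular and correspond bijectively to matching tuples of index-zero solutions.

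A generic compactly supported path between regular data on one domain gives a compact one-manifold of solutions. Its boundary consists of the solutions at the two endpoints and the broken solutions defining a chain homotopy.

**Collapse** [W, Theorem 6.6]. Let a domain $D_0$ have a boundary arc $\gamma$ labelled $L_C$ between two mixed ends of $C$. In addition to Lemma 3.1, assume:

- (X1) $C$ is unperturbed, and $J=J_*$ near $\gamma$.
- (X2) All other perturbations are supported away from $\gamma$ and these two ends.
- (X3) The gauge and strip ends are nondegenerate, and nonconstant trajectories on all the other ends have index at least one.
- (X4) There are no solutions of negative index, and finitely many of index zero, all regular.

Form $D_\varepsilon$ by attaching $\gamma\times(C,\varepsilon^2g_C)$, so that $\gamma$ becomes part of a seam. For small $\varepsilon$, condition (X4) holds on $D_\varepsilon$, and the index-zero solutions on $D_0$ and $D_\varepsilon$ correspond bijectively. The solution corresponding to $(a,u)$ is a small correction of the configuration obtained by placing over $\gamma$ flat connections on $C$ that represent $u|_\gamma$.

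These statements do not restrict the number of components, and the local theory of [DFL2] allows disconnected surfaces. However, the applications in [W] involve connected 3-manifolds with two boundary components, and four steps of the proofs are written for that case. They read as follows in general.

1. The index formula is imported from [DFL1]. Lemma 3.1 replaces it.
2. Invariant end perturbations are obtained by averaging over a group of order two, using that it acts freely [W, Proposition 3.4]. We average over $\phi$, using Lemma 2.2.
3. In [W, Lemma 6.14], the Chern–Simons period of a gauge transformation of $(C,\partial C)$ is a fixed multiple of its degree. For disconnected $C$ it is the same multiple of the sum of the degrees.
4. In [W, Lemmas 8.7 and 8.10], local gauges with transition functions near $\pm1$ are patched by choosing signs along a tree. For disconnected $C$ the overlap graph may have cycles. As $SO(3)$ automorphisms, however, the transition functions are near the identity, so the same interpolation and estimates apply with no choice of sign. The resulting automorphism is even on every fibre, so it belongs to the group by which we divide.

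### 3.3. Lifting the counts

A *lift* of $(a,u)$ is a continuous family of flat connections on the fibres over $\Delta_S$ that represents $u$. We require it to be compatible with restriction from $A_i$ to $\Sigma$, and to agree with $a$ along the seams and at the mixed ends. Lifted configurations are taken modulo even automorphisms of $X$.

A lifted configuration has labels in $\mathrm{Flat}(Y_{ij})$. At a strip end, the lift gives flat connections on $A_i$ and $A_j$, and a path of equivalent flat connections on $\Sigma$ joining their restrictions. These determine the label.

**Lemma 3.2.** *On the domains used in this paper, lifted configurations form a principal $\Phi$-cover of the configuration space. The lifted labels are locally constant and equivariant.*

*Suppose two domains are glued along an end, each of whose components is separating in the new total space. Then lifts of a glued configuration correspond bijectively to pairs of lifts with equal labels at that end.*

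*Proof.* Flat connections form principal bundles over $M(\Sigma)$ and $L_{A_i}$, with connected structure groups. In our domains, each component of $\Delta_S$ is a disc with at least one strip end. We may therefore lift first over its Lagrangian arcs and then over the disc.

Since even stabilizers are trivial, two lifts of equivalent configurations differ by a unique automorphism that is even on all fibres. Such automorphisms, modulo even ones, form $\Phi$. This proves the first part.

For the second, Mayer–Vietoris gives $\Phi=\Phi'\times_\phi\Phi''$. Restriction of lifts is then an equivariant map between torsors under this group, so it is a bijection. ∎

Thus gluing bijections and compact one-manifolds of solutions lift. From now on, all counts are counts of lifted solutions.

On gauge domains these counts give $I(Y)$ and $I(X)$. On symplectic domains they define a complex $\widetilde{CF}(A,B)$, generated by $\mathrm{Flat}(Y)$, together with continuation maps and a triangle product $\mu$. Its homology is $\widetilde{HF}(A,B)$. These are ordinary holomorphic curve counts, sorted by a covering space. The quotient of $\widetilde{CF}(A,B)$ by $\phi$ is the usual Floer complex.

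The mixed strip gives a $\phi$-equivariant chain map $N$. It is the identity plus terms lowering $\mathfrak c$, so it is a chain isomorphism. It takes disjoint unions to tensor products, because the moduli spaces for product data are products.

On homology, $N$ is independent of the secondary data. For $f$ and $\eta$ this is quoted above. For $J$, glue a continuation strip to the output and apply the family theorem.

## 4. The triangle identity

**Proposition 4.1.** *Let $A_0,A_1,A_2$ be blocks with common boundary. Give $A_0,A_2$ small generic primary perturbations and leave $A_1$ unperturbed. Then, on homology,*
$$N_{02}\circ I(X)=\mu\circ(N_{01}\otimes N_{12}).$$

*Proof.* We follow [W, Theorem 9.10]. Glue the mixed strips of $(A_0,A_1)$ and $(A_1,A_2)$ to the inputs of the symplectic triangle, with long necks. Call the result $D_0$. The arcs labelled $L_{A_1}$ join into one arc $\gamma$ between two mixed ends of $A_1$.

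Choose the data to satisfy (X1) and (X2). The symplectic triangle can be made regular by varying $J$ away from $\gamma$, since there are no constant triangles. In the exceptional case that $M(\Sigma)$ is a point, the constant triangle is regular. Gluing gives (X4), and shows that the lifted count on $D_0$ is $\mu\circ(N_{01}\otimes N_{12})$.

Condition (X3) holds on gauge and strip ends by regularity. On a mixed end, compare a nonconstant trajectory with a constant one. Lemma 3.1 gives $\kappa\ge\frac12$, and hence index at least four.

The collapse theorem therefore applies with $C=A_1$, and $D_\varepsilon$ is a mixed triangle. Both domains have total space $X$. A lift of a solution on $D_0$ includes a family of flat connections over $\gamma$. It thus determines a lift of the approximate solution on $D_\varepsilon$, and hence of the nearby true solution, with the same labels. This assignment is $\Phi$-equivariant, so it is bijective. The lifted counts on $D_0$ and $D_\varepsilon$ agree.

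Next glue the gauge triangle to the mixed strip of $(A_0,A_2)$ along $Y_{02}$. That mixed strip is a disjoint union over the components of $Y_{02}$, so we are gluing trees along connected ends. The result is again a mixed triangle, with lifted count $N_{02}\circ I(X)$.

The two sets of data on the mixed triangle can be taken equal on the ends. Join them by interpolating metrics, almost complex structures and perturbation coefficients, as in [W, Lemma 9.12]. This is a compactly supported $\Phi$-invariant path. The family theorem and Lemma 3.2 give a chain homotopy between the two counts. ∎

## 5. Fundamental classes

A *standard 4-manifold* is a boundary connected sum
$$F=(R_1\times D^2)\natural\cdots\natural(R_m\times D^2)\,\natural^r(S^1\times D^3),$$
with $m\ge1$ and each $R_j$ connected and odd. Its *meridians* are the $m$ circles $\mathrm{pt}\times\partial D^2$. A splitting $(A,B)$ of $Z=\partial F$ is *adapted* if evaluation on the meridians is an isomorphism $\phi\to\mathbb F^m$.

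As in (1), $Q=\mathrm{Flat}(F)$ is a closed connected manifold, say of dimension $d$. At each of its points, $H^*(F;\mathrm{ad})$ is concentrated in degree one. The Künneth and Mayer–Vietoris formulas give $H^1(F;\mathrm{ad})\cong H^1(Z;\mathrm{ad})$.

A flat connection on $Z$ has holonomy $\pm1$ around each meridian, since it is irreducible on $R_j$. It extends over $F$ exactly when all these signs are positive. For an adapted splitting, Lemma 2.2 therefore gives
$$\mathrm{Flat}(Z)=\bigsqcup_{c\in\phi}c\cdot Q,$$
and $L_A\cap L_B\cong Q$ is a clean intersection.

Now take small generic primary perturbations, one of which may be zero. Near $Q$, the intersection points are the critical points of a small perturbation of a Morse–Bott function. Each generator $x$ thus has a degree $|x|\in\{0,\dots,d\}$, its Morse index along $Q$.

By Poźniak's theorem [Poz, Theorem 3.4.11], the local Floer complex, which counts strips staying near $Q$, has homology $H_*(Q;\mathbb F)$. In particular, the degrees $0$ and $d$ both occur.

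Call a lifted generator *top* if it has degree $d$ and lies near the component $Q\subset\mathrm{Flat}(Z)$. Define *bottom* generators in the same way, with degree $0$. Let $\overline F$ be $F$ with reversed orientation, viewed as a cobordism from $Z$ to $\varnothing$.

**Proposition 5.1.** *For an adapted splitting and sufficiently small generic perturbations:*

*(a) There is exactly one nonzero cycle $\theta(F)\in\widetilde{CF}(A,B)$ that is a sum of top generators. There is exactly one nonzero cocycle $\epsilon(F)$ supported on bottom generators. Their classes are independent of the perturbations and of $J$.*

*(b) $N(I(F))=\theta(F)$ and $\epsilon(F)\circ N=I(\overline F)$.*

*Proof.* Below, $o(1)$ refers to the limit in which all perturbations tend to zero. On the mixed strip we also let $J\to J_*$.

*Step 1: degrees.* Any two unlifted generators $x,y$ are joined by a *reference* strip that follows a path in $Q$. It has $\kappa=o(1)$ and index $|x|-|y|$. Gluing it to a constant solution gives a reference configuration on the mixed strip.

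By Lemma 3.1, every strip or mixed-strip configuration from $x$ to $y$ satisfies
$$\kappa=\tfrac k2+o(1),\qquad\operatorname{ind}=|x|-|y|+4k\tag{2}$$
for an integer $k$. Gluing to a constant mixed solution gives the same formula for connections on $\mathbb R\times Z$. Solutions have $k\ge0$, since analytic energy is nonnegative.

*Step 2: locality.* We claim that a lifted solution with $k=0$ joins generators near the same component of $\mathrm{Flat}(Z)$.

Its energy is $o(1)$. Apply Uhlenbeck and Gromov compactness and [DFL2, Theorem 3] on a fixed compact core and on every unit segment of every end. The solution is uniformly close there to solutions of zero energy. It is thus close to a configuration that is constant on the core and follows a path of stationary solutions on each end.

The paths on the mixed ends can be contracted, since the limits there are free. Hence the solution is homotopic, with fixed labels, to a reference configuration. A lift of the latter follows a path in $\mathrm{Flat}(Z)$, which proves the claim.

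*Step 3: proof of (a).* By (2), an index-one strip leaving a top generator has $k=0$, and so is local. Cycles made of top generators therefore form $H_d(Q;\mathbb F)=\mathbb F$. Likewise, cocycles supported on bottom generators form $H^0(Q;\mathbb F)=\mathbb F$.

Continuation strips between small perturbations, with $J$ in any fixed compact family, also satisfy (2) and Step 2. Those with $k=0$ induce an isomorphism on local Floer homology. So continuation preserves the two classes.

*Step 4: instantons on $F$.* At a flat connection on $F$, the index on exponentially decaying forms is, by [APS],
$$-\tfrac12\big(\chi(F;\mathrm{ad})+\operatorname{sign}(F;\mathrm{ad})+h^0(Z;\mathrm{ad})+h^1(Z;\mathrm{ad})\big)=-\tfrac12(-d+0+0+d)=0.$$

For a generator $y$ near $Q$, take a nearly flat connection on $F$ with limit $y$. Removing the weight adds to its index the number of small eigenvalues of one sign at $y$. This number lies in $[0,d]$.

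By additivity, Lemma 3.1 and (2), this index also equals $b-|y|$ for a constant $b$. Both extreme degrees occur, so $b=d$. Instantons on $F$ consequently have index $d-|y|+4k$, with $k\geq0$ by the energy identity.

An index-zero instanton therefore has $|y|=d$ and $k=0$. By the argument of Step 2, its lifted limit is near $Q$. So the chain $I(F)$ is a sum of top generators.

The same argument on $\overline F$ gives the index $|x|+4k$. Hence the cochain $I(\overline F)$ is supported on bottom generators.

*Step 5: nonvanishing.* Give $T^2\times D^2$ the odd bundle. Take $m$ parallel copies of $T^2$, add trivial handles to obtain the $R_j$, join them by a tree of arcs, and add $r$ loops. A regular neighbourhood of the result is $F$, with its bundle.

Thus $I(T^2\times D^2)$ is the image of $I(F)$ under a cobordism map. It is also the unit of the nonzero ring $I(T^3)$. Hence $I(F)\neq0$. Since $\overline F$ is again standard, $I(\overline F)\ne0$ as well.

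*Step 6: proof of (b).* By (2) and Step 2, $N$ preserves the span of the top generators. Since $N$ is a chain isomorphism, $N(I(F))$ is a nonzero cycle in that span. It equals $\theta(F)$ by (a).

Similarly, the transpose of $N$ preserves the finite-dimensional space of cochains supported on bottom generators. Being injective, it is bijective there. So $I(\overline F)\circ N^{-1}$ is a nonzero cocycle in that space, and equals $\epsilon(F)$. ∎

For disjoint unions of standard manifolds, define $\theta$ and $\epsilon$ by tensor products. Proposition 5.1(b) continues to hold.

**Lemma 5.2.** *The following splittings are adapted:*

*(a) any cyclic splitting of $\partial F$, when $m=1$;*

*(b) any splitting of $\partial(V\times[0,1])=V\cup-V$ whose sheets include $\partial V$, when $V$ is a piece.*

*Proof.* (a) The dual graph is a circle, so $\phi$ is generated by the dual of one sheet. The meridian is Poincaré dual to $w_2$. It therefore meets this odd sheet an odd number of times.

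(b) The manifold $V\times[0,1]$ is standard. By Lemma 2.1, a class vanishing on $\partial V$ vanishes on both copies of $V$, and hence on all sheets. So $\phi=H^1(\Gamma;\mathbb F)$, where $\Gamma$ has two vertices and one edge for each component of $\partial V$.

The meridians are the doubles of the arcs $\mathrm{pt}\times[0,1]\subset R_j\times[0,1]$. These arcs join the components of $\partial V$ in a tree. Hence the meridians map to a basis of $H_1(\Gamma;\mathbb F)$. ∎

For a block $A$, put $1_A=\theta(A\times[0,1])$ and $\epsilon_A=\epsilon(A\times[0,1])$.

The class $1_A$ is the Floer unit of $\widetilde{HF}(A,A)$. Indeed, the unit counts lifted discs with one output $y$, and these have index $d-|y|+4k$. As in Step 4, it is a cycle made of top generators. It is nonzero because $\widetilde{HF}(A,A)\ne0$, by Steps 5 and 6.

**Proposition 5.3.** *Identify the groups for different primary perturbations by continuation. Then $N$ is independent of the sufficiently small generic primary perturbations.*

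*Proof.* Write $N^{h,h'}$ for the map with perturbations $h$ on $A$ and $h'$ on $B$. Apply Proposition 4.1 to $(A,A,B)$, with perturbations $(h,0,h')$ and first input $I(A\times[0,1])$.

Capping this input turns the gauge triangle into a cylinder, which gives gauge continuation. By Proposition 5.1, $N$ sends the input to $1_A$, and multiplication by $1_A$ is symplectic continuation. Hence $N^{h,h'}=N^{0,h'}$.

The triple $(A,B,B)$, with perturbations $(h,0,h')$, similarly gives $N^{h,h'}=N^{h,0}$. So the map depends on neither $h$ nor $h'$. Two finite-dimensional spaces of perturbations are compared inside their sum. ∎

Both triangle products commute with continuation. We may therefore use Proposition 4.1 without mentioning perturbations.

## 6. Products and moves

A *split manifold* is a compact 3-manifold $U=U^+\cup-U^-$, where $U^\pm$ are blocks and
$$\partial U^+=\partial U\sqcup\partial U^-.$$
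Empty blocks are allowed. If split manifolds $U_0,U_1$ have the same boundary, then $U_0\cup-U_1$ has the splitting
$$(U_0^+\sqcup U_1^-,\ U_0^-\sqcup U_1^+).$$
Write $\widetilde{HF}(U_0,U_1)$ for its Floer homology.

Given three split manifolds with common boundary $\Sigma_\partial$, put
$$A_i=U_i^+\sqcup U_j^-\sqcup U_k^-,\qquad\{i,j,k\}=\{0,1,2\}.$$
These blocks have the same boundary, and
$$A_i\cup-A_j=(U_i\cup-U_j)\sqcup(U_k^-\cup-U_k^-).$$
For $x\in\widetilde{HF}(U_0,U_1)$ and $y\in\widetilde{HF}(U_1,U_2)$, define
$$x*y=(\mathrm{id}\otimes\epsilon_{U_1^-})\ \mu\big(x\otimes1_{U_2^-},\ y\otimes1_{U_0^-}\big)\in\widetilde{HF}(U_0,U_2).\tag{3}$$

The gauge counterpart of this product is the map of the cobordism
$$P=(\Delta\times\Sigma_\partial)\cup\bigcup_i(e_i\times U_i).$$

**Proposition 6.1.** *$N\big(I(P)(x\otimes y)\big)=N(x)*N(y)$.*

*Proof.* Let $X$ be the total space of $(A_0,A_1,A_2)$. Truncate $\Delta$ to a hexagon, so that each $v_{jk}$ becomes an arc. For each $i$, cap the boundary $U_i^-\cup-U_i^-$ with $v_{jk}\times U_i^-$.

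Regard the hexagon as a rectangle with opposite sides $e_i$ and $e_j\cup v_{jk}\cup e_k$. Then
$$(e_i\times U_i^+)\cup(\Delta\times\partial U_i^-)\cup\big((e_j\cup v_{jk}\cup e_k)\times U_i^-\big)\cong e_i\times U_i.$$
So the capped manifold is $P$, with its bundle.

Every component of a cap has connected boundary, so the composition law applies. It expresses $I(P)$ by formula (3), with $I(X)$ in place of $\mu$ and the invariants of the caps in place of $1$ and $\epsilon$. Now apply Propositions 4.1 and 5.1, and the multiplicativity of $N$ under disjoint union. ∎

**Definition.** A *move* consists of split manifolds $K,U,U'$ with common boundary, and a disjoint union $F$ of standard 4-manifolds with $\partial F=U\cup-U'$. The induced splitting of each component of $\partial F$ must be adapted.

The move goes from $Y=K\cup-U$ to $Y'=K\cup-U'$, and we say that it *replaces* $U$ by $U'$. Its cobordism and its symplectic map are
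$$W=(K\times[0,1])\cup_{\partial K\times[0,1]}F,\qquad S(x)=x*\theta(F).$$

The cobordism $W$ is obtained from $P$, for the triple $(K,U,U')$, by filling the second input with $F$. Each component of $F$ has connected boundary. Propositions 5.1 and 6.1 therefore give
$$N\circ I(W)=S\circ N\quad\text{for every move.}\tag{4}$$

If $U$ and $U'$ are two split structures on one block $V$, we may take $F=V\times[0,1]$, by Lemma 5.2(b). Then $W$ is a cylinder. We call this a *cylindrical move*.

A *decomposition* of $Y$ is an odd surface $T$ cutting $Y$ into pieces. It determines a splitting
$$p(T)=\big(T\times[-1,1],\ \text{the closure of the complement}\big).$$
Replacing a union of pieces by another decomposed manifold fits the pattern $(K,U,U')$. The collars of the interior sheets form $U^-$ and $U'^-$, and the remaining collars form $K^+$. In particular, subdividing a piece into pieces is a cylindrical move. So is the reverse operation, which we call *merging*.

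**Lemma 6.2.** *A splitting $(A,B)$ along $\Sigma$ is joined to $p(\Sigma)$ by cylindrical moves and an isotopy, in either direction. The map $N$ is independent of the metrics.*

*Proof.* Take a collar $\Sigma\times[0,2]\subset B$ of $\Sigma=\Sigma\times\{0\}$. First replace $B$ by itself with $U'^-=\Sigma\times[1,2]$. Then take $U=A\cup(\Sigma\times[0,1])$, with $U^-=A$, and replace it by itself with $U'^-=\varnothing$. The result is $p(\Sigma\times\{\frac32\})$. Both replacements can be reversed.

No sheet or piece of the original splitting survives in the final one. By interpolating on $\Sigma\times[0,1]$, we may therefore prescribe the initial metric $g$ and the final metric $g'$ independently. Equation (4) gives $N_{g'}=S\circ N_g$, where $S$ is the composite of the two symplectic maps. This $S$ is invertible and does not depend on the metrics. Hence $N_g$ does not depend on $g$. ∎

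An isomorphism of split closed manifolds transports all the equations. So (4) also holds for its mapping cylinder and the induced map on $\widetilde{HF}$.

A *factorization* $\sigma$ of a connected cobordism $W$ is a sequence of moves and isomorphisms whose composite is isomorphic to $W$ relative to the boundary. We require each component of each intermediate 3-manifold to separate $W$. Let $S_\sigma$ be the composite of the symplectic maps.

Equation (4) and the composition law give $N_{p_1}I(W)=S_\sigma N_{p_0}$ for every factorization. To finish the proof of Theorem 1, it remains to construct one.

## 7. Factoring a cobordism

### 7.1. Ordered decompositions

Let $Y$ be closed and connected, and let $R\subset Y$ be a nonempty odd surface. Suppose that the manifold $Y_R$ obtained by cutting along $R$ is connected. Choose one component of $\partial Y_R$ as the *root*.

Consider decompositions $T\supset R$ whose pieces form a tree in $Y_R$. The *entrance* of a piece is its boundary component nearest the root. Its other boundary components are its *exits*.

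We call $T$ *ordered* if every piece is a compression body of one of two kinds:

- *ascending*: the entrance is its whole negative boundary;
- *descending*: the entrance is its positive boundary.

If $R$ is disconnected, we also require that no sheet is a torus. If $R$ is connected, the tree is necessarily a chain.

A Heegaard surface separating the root from the rest of $\partial Y_R$ is odd, being homologous to the root. Its genus is at least that of the root. Provided $R$ is connected or has no torus component, it therefore gives an ordered decomposition with two pieces. We call this a *Heegaard decomposition*.

**Lemma 7.1.** *Any two ordered decompositions with the same $R$ and root are joined by subdivisions, mergers and isotopies.*

*Proof.* We use the usual amalgamation of Heegaard splittings. Split off two product pieces at the root. The decomposition then begins with an ascending piece $C$ followed by a descending piece $D$.

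Suppose another piece $V$ is attached at an exit of $D$. If $V$ is descending, then $D\cup V$ is a descending compression body, and we merge the two.

If $V$ is ascending, then $D\cup V$ is obtained from $\partial_-D\times[0,1]$ by attaching 1-handles. It has the same number of boundary components as $D$, so it is a piece, and we merge again. Read from its entrance, it consists of 2-handles followed by 1-handles. Reordering these subdivides it into an ascending piece $C'$ followed by a descending piece $D'$. Now merge $C$ with $C'$.

The genus condition on pieces holds throughout, since either the tree is a chain or no sheet is a torus. Each step reduces the number of pieces, so we reach a Heegaard decomposition.

By the Reidemeister–Singer theorem, two Heegaard splittings with the same partition of the boundary become isotopic after stabilizations [Sch]. A stabilization is achieved as follows. Split off a product piece next to the Heegaard surface, subdivide it along the stabilized surface, and merge the two halves with their neighbours. ∎

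### 7.2. Handles

**Lemma 7.2.** *Suppose $R$ has no torus component. Let $W\colon Y\to Y'$ be the attachment of one handle of index $1$, $2$ or $3$ away from $R$, with any bundle. Suppose $Y_R$ and $Y'_R$ are connected. Then, up to isomorphisms of its ends, $W$ is a move between ordered decompositions with the given root.*

*Proof.* Let $R_1$ be the root.

*Index 1.* Choose an ordered decomposition whose first piece is a product $U=R_1\times[0,1]$. Since $Y_R$ is connected, we can isotope the feet of the handle into $U$. Then
$$U'=U\#(S^1\times S^2),\qquad F=(R_1\times D^2)\natural(S^1\times D^3).$$
Let $C$ be $R_1\times[0,1]$ with one 1-handle attached on top. Then $U'$ is the double of $C$ along its positive boundary, which decomposes it into an ascending and a descending piece. The new decomposition is ordered. The splitting of $\partial F$ is cyclic, hence adapted by Lemma 5.2(a).

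*Index 3.* Apply the preceding construction from $Y'$, and interchange $U$ and $U'$.

*Index 2.* Join the attaching circle to the root by an arc. Let $U$ be a regular neighbourhood of the union of the root, the arc and the circle. It is an ascending piece
$$U=(R_1\times[0,1])\natural(S^1\times D^2),$$
and the attaching circle is the core of the solid torus. The complement of $U$ in $Y_R$ is connected. A Heegaard splitting of that complement completes $U$ to an ordered decomposition.

Surgery on the core of a solid torus gives a solid torus, so the surgered manifold $U'$ is again an ascending piece. The manifold $F$ is $U\times[0,1]$ with the 2-handle attached. This handle cancels the 1-handle, so $F\cong R_1\times D^2$. Whatever the bundle on $W$, its restriction to $F$ is odd on $R_1$, so $F$ is standard. The splitting of $\partial F$ is cyclic, hence adapted. ∎

### 7.3. Completion of the proof of Theorem 1

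*Step 1: prepare the ends.* Index the components of $Y_0$ and $Y_1$ by disjoint sets $J_0$ and $J_1$. By Lemma 6.2, we may replace each $p_i$ by a decomposition whose pieces have two boundary components. Subdivide these pieces into compression bodies.

In the $j$th component, split off a product piece and subdivide it along a stabilized surface $R_j$, of genus at least two. The resulting decomposition is ordered with respect to $R_j$. Apply Lemma 7.1 and split off another product piece.

We may thus assume that the $j$th component is decomposed into a product piece $R_j\times[0,1]$, with $R_j=R_j\times\{0\}$, followed by an ascending and a descending piece. No sheet is a torus. So far we have used only cylindrical moves and isotopies, and all of these are available in both directions.

*Step 2: carry each surface to the opposite end.* In a collar of $\partial W$, push $R_j$ into the interior and take a tubular neighbourhood $\nu_j=R_j\times D^2$. Let $H_j\cong R_j\times[0,1]$ be the vertical hypersurface joining $R_j\subset\partial W$ to $R_j\times\mathrm{pt}\subset\partial\nu_j$.

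The union of the $\nu_j$ and $H_j$ collapses onto surfaces in $\partial W$, so its complement is connected. Choose disjoint arcs with interiors in this complement, forming two families:

- the first joins the components of $Y_0$ and the $\nu_j$ with $j\in J_1$, in the pattern of a tree;
- the second does the same for the components of $Y_1$ and the $\nu_j$ with $j\in J_0$.

Place all endpoints on $\partial W$ inside the product pieces.

Let $W_0$ be the union of a thin collar of $Y_0$, the $\nu_j$ with $j\in J_1$, and a neighbourhood of the first family. Define $W_1$ similarly from $Y_1$ and the second family. This writes $W$ as a composite
$$Y_0\xrightarrow{\ W_0\ }Y_0'\xrightarrow{\ W'\ }Y_1'\xrightarrow{\ W_1\ }Y_1.$$
Here $Y_0'$ is the connected sum of the components of $Y_0$ and the manifolds $R_j\times S^1$ with $j\in J_1$. The description of $Y_1'$ is symmetric.

Put $R=\bigsqcup_jR_j$. The $H_j$ give an embedded product $R\times[0,1]\subset W'$, running from $Y_0'$ to $Y_1'$. Cutting along it leaves $W'$ and both its ends connected. Fix one index, say $1$. As root, take the side of $H_1$ that faces the product piece $R_1\times[0,1]\subset\partial W$.

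*Step 3: $W_0$ and $W_1$ are moves.* The cobordism $W_0$ replaces
$$U=\bigsqcup_{j\in J_0}R_j\times[0,1]$$
by the connected sum $U'$ of these components with the $R_j\times S^1$, $j\in J_1$. Its filling $F$ is the boundary connected sum of all the $R_j\times D^2$, which is standard.

Cut $U'$ along the $R_j$ with $j\in J_1$. The result is connected and has the root as a boundary component. Choose a Heegaard surface separating the root from its other boundary components. Together with the unchanged pieces from Step 1, this gives an ordered decomposition of $Y_0'$.

Every sheet of $\partial F$ is homologous to some $R_j$, and every $R_j$ occurs as a sheet. So $\phi$ is spanned by the duals of the $R_j$. These evaluate on the meridians as a dual basis, so the splitting is adapted.

The same construction, read from $Y_1$, shows that $W_1$ is a move starting at an ordered decomposition of $Y_1'$ with the same root. Nothing here requires both $J_0$ and $J_1$ to be nonempty.

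*Step 4: factor $W'$.* Cut along $R\times[0,1]$, the manifold $W'$ is a connected cobordism with connected nonempty ends and product vertical boundary. It therefore has a handle decomposition with handles of indices $1,2,3$ only, attached in this order.

All its levels are connected. Handles of index $1$ and $2$ preserve connectedness, and the 3-handles are 1-handles attached to the connected top.

By Lemma 7.2, each handle is a move between ordered decompositions. By Lemma 7.1, the two ordered decompositions arising at any one level are joined by cylindrical moves and isotopies. This includes the levels $Y_0'$ and $Y_1'$.

We have written $W$ as a composite of moves and isomorphisms. Each intermediate 3-manifold is either parallel to $Y_0$ or $Y_1$, or is a connected level of $W'$. So each of its components separates $W$. This is the required factorization. ∎

## 8. Proofs of the corollaries

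*Proof of Corollary 2.* By Theorem 1, $S_\sigma=N_{p_1}I(W)N_{p_0}^{-1}$, which does not involve $\sigma$. Taking $W$ to be a cylinder gives the transitive system. Functoriality and naturality follow from the composition law for $I$. ∎

*Proof of Corollary 3.* For a cyclic splitting of a connected manifold, $\phi$ is generated by the dual $\iota$ of an odd sheet. It acts with degree four on the relatively $\mathbb Z/8$-graded instanton complex [DFL1, §1]. The homology of the quotient complex is therefore the space of $\iota$-coinvariants of $I(Y)$.

Since $N$ is an equivariant chain isomorphism, the same holds on the symplectic side. There the quotient is the ordinary Floer complex.

If $\iota$ extends over $W$, then $I(W)$ commutes with it, and hence so does $S_\sigma$. Take coinvariants in Theorem 1. For framed cobordisms, the class dual to $T^2\times[0,1]$ is such an extension, whatever the bundles on the $M_i$. When those bundles are trivial, the resulting functor equals that of [W], since both are obtained by conjugating framed instanton homology by $N$. ∎

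*Proof of Corollary 4.* Choose an integral homology class on which $w_2$ is odd. Adding a large even multiple of a class of positive square makes its square positive. Represent it by a connected surface of positive genus, and blow up points on this surface until its proper transform $R$ has square zero. With the pulled-back bundle, $R$ is odd. The degree-zero Donaldson invariant is unchanged, by the blow-up formula [FS].

Let $W$ be the complement of $R\times D^2$, viewed as a cobordism from $R\times S^1$ to $\varnothing$. Split $R\times S^1$ into two cylinders, and choose a factorization $\sigma$ of $W$. By the gluing theorem [Don], the invariant modulo two is $I(W)\big(I(R\times D^2)\big)$. By Theorem 1 and Proposition 5.1, it equals
$$S_\sigma\big(\theta(R\times D^2)\big).\qquad∎$$
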